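\documentclass{scrartcl}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=0.85in]{geometry}
\usepackage[colorlinks, linkcolor=blue, citecolor=blue, urlcolor=red]{hyperref}

\title{Ulrich Sheaves and Extension from Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{lma}{Lemma}[section]
\newtheorem*{thma*}{Theorem A}
\newtheorem*{propb*}{Proposition B}
\newtheorem*{propc*}{Proposition C}
\theoremstyle{definition}
\newtheorem{rmk}[lma]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\rmH}{\mathrm{H}}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Kulkarni, Mustopa and Shipman that reduces the construction of Ulrich sheaves on a projective variety to a problem about a finite covering of curves. The proof reads off matrices of linear forms on the curve and uses the same matrices on the whole variety. It needs no obstruction theory, free resolutions or Kodaira vanishing, and it allows arbitrary singularities and any characteristic. We also show that the extension is unique and that the degree bound in the theorem is sharp.
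\end{abstract}

\section{Introduction} \label{s:intro}

Fix an $m$-dimensional projective variety $X \subseteq \PP^n$ of degree $d$. Projection from a linear space of dimension $n-m-1$ disjoint from $X$ gives a finite morphism $f:X \to \PP^m$ of degree $d$, which we call a \emph{finite linear projection}. An \emph{Ulrich sheaf} on $X$ is a coherent sheaf $\cE$ such that $f_*\cE \cong \cO_{\PP^m}^{t}$ for a general such $f$. Necessarily $t = d \cdot \mathrm{rk}(\cE)$.

Motivated by formulas for Chow forms, Eisenbud and Schreyer \cite{ESW} asked whether every projective variety carries a nonzero Ulrich sheaf. Curves \cite{ESW} and complete intersections \cite{HUB} do, but Anghel \cite{An} has recently found smooth surfaces that do not; see \cite{Lo} for higher dimensions. For any given $X$, the main theorem of Kulkarni, Mustopa and Shipman \cite{KMS} turns the question into one about curves.

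To state it, we use their relative notion: if $g:W \to Z$ is finite, a coherent sheaf $\cF$ on $W$ is \emph{$g$-Ulrich} when $g_*\cF \cong \cO_Z^{t}$ for some $t$. For a closed subscheme $Z \subseteq \PP^m$, put $X_Z = X \times_{\PP^m} Z$ and let $f_Z:X_Z \to Z$ be the morphism induced by $f$.

\begin{thma*}[Kulkarni--Mustopa--Shipman]
Suppose that $m,N \geq 2$ and that the homogeneous ideal of $X$ is generated by forms of degree at most $N$. Let $f:X \to \PP^m$ be a finite linear projection, and let $C \subseteq \PP^m$ be an arithmetically Cohen--Macaulay (aCM) curve whose ideal contains no nonzero form of degree at most $N$. Then every $f_C$-Ulrich sheaf on $X_C$ is the restriction of an Ulrich sheaf on $X$.
\end{thma*}

The statement in \cite{KMS} also assumes that the characteristic is zero, that $f$ is general, and that $X_C$ is smooth and irreducible. We will not need these assumptions.

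The only earlier proof we know is the original one; our comparisons and statement numbers refer to the arXiv version of \cite{KMS}. That proof works with a flat $f$ and has three stages. First, the entire action map $f_*\cO_{X_C} \otimes \cO_C^t \to \cO_C^t$ is extended to $\PP^m$. The obstruction to this is shown to vanish using the minimal free resolution of $\cI_C$ and Kodaira vanishing on $X$ \cite[Lemma 3.2]{KMS}. Second, the extended map is shown to be a module structure, by passing through a tensor algebra and the coordinate ring of a join \cite[Proposition 3.1]{KMS}. Third, $X$ is embedded by its complete linear series and the degrees of its equations in the join are bounded.

Our observation is that one should extend only the action of the homogeneous coordinates. Over $C$ each coordinate acts by a matrix of linear forms, and such a matrix is already defined on all of $\PP^m$. The first and third stages then disappear, and the second shrinks to a check that certain matrices of forms of degree at most $N$ are zero.

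The idea behind that check, that commutativity and the equations of $X$ can be tested modulo an ideal with no elements of low degree, comes from the proof of \cite[Proposition 3.1]{KMS}. The description of Ulrich modules by matrices of linear forms is also well known. For hypersurfaces it goes back to work on generalized Clifford algebras, such as \cite{VdB}. In higher codimension, commuting matrices are used by Kummer--Shamovich \cite{KS} and Kummer--Vinzant \cite[\S 6]{KV}, and Krashen--Lieblich \cite{KL} attach a Clifford algebra to a finite morphism. We use no result from any of these papers.

The same matrices give two complements, neither of which is needed for Theorem A. The first replaces the aCM condition by linear normality and shows that the extension is unique.

\begin{propb*}
Let $X$, $N$ and $f$ be as in Theorem A, and let $Z \subseteq \PP^m$ be a closed subscheme with
\[
\rmH^0(\cO_Z)=\bk, \qquad \rmH^1(\cI_Z(1))=0, \qquad \rmH^0(\cI_Z(N))=0.
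\]
Then restriction is an equivalence from the category of Ulrich sheaves on $X$ to the category of $f_Z$-Ulrich sheaves on $X_Z$.
\end{propb*}

The second shows that, for every $N \geq 2$, Theorem A fails if $C$ is allowed an equation of degree $N$.

\begin{propc*}
In characteristic zero, let $X \subset \PP^3$ be a surface of degree $N \geq 2$, let $f:X \to \PP^2$ be a finite linear projection, and let $C \subset \PP^2$ be any curve of degree $N$. Then some $f_C$-Ulrich sheaf on $X_C$ is not the restriction of an Ulrich sheaf on $X$.
\end{propc*}

\section{Preliminaries} \label{s:prelims}

The ground field $\bk$ is algebraically closed, of any characteristic. Choose coordinates in which $f=[x_0:\dots:x_m]$, and set
\[
R=\bk[x_0,\dots,x_m] \ \subseteq\ S=\bk[x_0,\dots,x_n]/I_X.
\]
Sheaves on a closed subscheme are regarded as sheaves on the ambient scheme, and we write $\Gamma_*(\cF)=\bigoplus_{j \geq 0}\rmH^0(\cF(j))$. We use three standard facts.

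\begin{itemize}
\item[(a)] If $\cF$ is coherent on $X$, then $\Gamma_*(\cF)$ is a graded $S$-module with associated sheaf $\cF$ \cite[II.5.15]{Ha}. By the projection formula, its underlying $R$-module is $\Gamma_*(f_*\cF)$.

\item[(b)] Let $M$ be a finitely generated graded $S$-module with associated sheaf $\cE$. Then $f_*\cE$ is the sheaf associated to $M$ as an $R$-module. If $Z \subseteq \PP^m$ has homogeneous ideal $J \subseteq R$, then $\cE|_{X_Z}$ is the sheaf associated to $M/JM$. Both claims are immediate on the affine charts $\{x_i \neq 0\}$, $0 \leq i \leq m$, which cover $X$.

\item[(c)] A curve $C \subseteq \PP^m$ is aCM when $\rmH^1(\cI_C(j))=0$ for all $j$. In that case $\Gamma_*(\cO_C)=R/J$, where $J$ is the homogeneous ideal of $C$.
\end{itemize}

The Ulrich condition does not depend on the projection \cite[Proposition 2.1]{ESW}. We recall the argument for completeness.

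\begin{lma} \label{lma:projection}
Let $\cE$ be a coherent sheaf on $X$. If $f_*\cE \cong \cO_{\PP^m}^t$ for one finite linear projection $f$, then the same holds for all of them.
\end{lma}

\begin{proof}
We may assume $t>0$. By (a), the $S$-module $M=\Gamma_*(\cE)$ is isomorphic to $R^t$ over $R$, so it is Cohen--Macaulay of dimension $m+1$. The linear forms $y_0,\dots,y_m$ defining another finite linear projection are a system of parameters for $M$, so $M$ is free over $\bk[y_0,\dots,y_m]$. Its Hilbert series is $t/(1-z)^{m+1}$, so a homogeneous basis consists of $t$ elements of degree $0$. Now apply (b).
\end{proof}

\section{Extension from curves} \label{s:extension}

\begin{proof}[Proof of Theorem A]
Let $J \subset R$ be the homogeneous ideal of $C$, and let $\cF$ be a coherent sheaf on $X_C$ with $f_*\cF \cong \cO_C^t$. By (a) and (c), we may identify the graded $S$-module $\Gamma_*(\cF)$ with $(R/J)^t$ as an $R$-module. For $0 \leq i \leq n$, multiplication by $x_i$ is an $R$-linear endomorphism of $(R/J)^t$ of degree $1$. It is therefore induced by a $t \times t$ matrix $A_i$ of linear forms in $R$. For $i \leq m$ we take $A_i=x_i \cdot \mathrm{Id}$.

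A matrix over $R$ that induces zero on $(R/J)^t$ has all its entries in $J$. By the hypothesis on $C$,
\begin{equation} \label{eqn:key}
\text{a matrix of forms of degree at most $N$ that induces zero on $(R/J)^t$ is zero.}
\end{equation}
The commutator $A_iA_j-A_jA_i$ has entries of degree $2 \leq N$ and induces multiplication by $x_ix_j-x_jx_i=0$. Hence the $A_i$ commute, by \eqref{eqn:key}. If $p \in I_X$ is a form of degree at most $N$, then $p(A_0,\dots,A_n)$ has entries of degree $\deg p$ and induces multiplication by $p$, which is zero on any $S$-module. Hence $p(A_0,\dots,A_n)=0$, again by \eqref{eqn:key}.

These forms $p$ generate $I_X$, so letting $x_i$ act by $A_i$ makes $M=R^t$ a graded $S$-module. This structure extends the usual action of $R$. Moreover $M/JM=\Gamma_*(\cF)$ as $S$-modules, since each $x_i$ acts on both sides by $A_i$. By (a) and (b), the sheaf $\cE$ on $X$ associated to $M$ satisfies
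\[
f_*\cE \cong \cO_{\PP^m}^t \qquad\text{and}\qquad \cE|_{X_C} \cong \cF.
\]
It is an Ulrich sheaf by Lemma \ref{lma:projection}.
\end{proof}

We turn to the complements. Let $Z \subseteq \PP^m$ be any closed subscheme, with saturated homogeneous ideal $J$. If $\cE$ is an Ulrich sheaf on $X$, then $M=\Gamma_*(\cE)$ is isomorphic to $R^t$ over $R$, by Lemma \ref{lma:projection} and (a). By (b), the sheaf $\cE|_{X_Z}$ is $f_Z$-Ulrich, and the natural $S$-linear map
\begin{equation} \label{eqn:restriction}
M/JM \longrightarrow \Gamma_*(\cE|_{X_Z})
\end{equation}
is, over $R$, the inclusion $(R/J)^t \subseteq \Gamma_*(\cO_Z)^t$.

\begin{proof}[Proof of Proposition B]
For an $f_Z$-Ulrich sheaf $\cF$, let $L(\cF)$ be the $R$-submodule of $\Gamma_*(\cF) \cong \Gamma_*(\cO_Z)^t$ generated by $\rmH^0(\cF)$. Since $\rmH^0(\cO_Z)=\bk$, this submodule is $(R/J)^t$. It agrees with $\Gamma_*(\cF)$ in degree $1$ because $\rmH^1(\cI_Z(1))=0$. Thus each $x_i$ maps the generators of $L(\cF)$ into $L(\cF)$, and $L(\cF)$ is an $S$-submodule. It also agrees with $\Gamma_*(\cF)$ in large degrees, so its associated sheaf is $\cF$. As $J$ contains no nonzero form of degree at most $N$, the proof of Theorem A applies with $L(\cF)$ in place of $\Gamma_*(\cF)$. Hence restriction is essentially surjective.

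Now let $\cE,\cE'$ be Ulrich sheaves on $X$. Let $M,M'$ be their modules of twisted sections, on which $x_i$ acts by matrices of linear forms $A_i,A_i'$. Morphisms $\cE \to \cE'$ correspond to graded $S$-linear maps $M \to M'$, that is, to constant matrices $T$ with $TA_i=A_i'T$ for all $i$. By \eqref{eqn:restriction} we have $L(\cE|_{X_Z})=M/JM$, and likewise for $\cE'$. Since $L$ is functorial, morphisms between the restrictions correspond to graded $S$-linear maps $M/JM \to M'/JM'$, that is, to constant matrices $T$ with $TA_i \equiv A_i'T \pmod J$ for all $i$. The two conditions on $T$ agree, because $J$ contains no nonzero linear form.
\end{proof}

\begin{rmk}
In \cite{KMS}, Theorem A is linked to Brill--Noether theory by a separate criterion \cite[Proposition B]{KMS}, which characterizes relative Ulrich bundles on curves by global generation, degree and number of sections. We neither use nor reprove that criterion. As stated in the arXiv version, it needs a further hypothesis. Indeed, if $g:W \to \PP^1$ is a double cover with $W$ of genus one, then $g^*\cO(1)$ is globally generated of degree $2$ with two sections, as the criterion requires, but its direct image is $\cO(1) \oplus \cO(-1)$.
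\end{rmk}

\section{The Case of Surfaces in \texorpdfstring{$\PP^3$}{P3}} \label{s:surfaces}

When $X$ and $C$ have equations of the same degree, the curve $X_C$ no longer determines $X$. We combine this with the theorem that every hypersurface carries a nonzero Ulrich sheaf \cite{HUB}.

\begin{proof}[Proof of Proposition C]
Let $p \in P=\bk[x_0,\dots,x_3]$ and $q \in R$ be the equations of $X$ and $C$. Irreducibility is an open condition on forms of degree $N$, so we may choose $\lambda \neq 0$ with $p+\lambda q$ irreducible. Let $X'$ be the surface it defines. Since $q$ vanishes at the center of projection and $p$ does not, $X'$ misses the center. Moreover
\[
X'_C=\{p=q=0\}=X_C.
\]
Let $\cE'$ be a nonzero Ulrich sheaf on $X'$. Its restriction to $X_C$ is $f_C$-Ulrich.

Suppose that $\cE'|_{X_C} \cong \cE|_{X_C}$ for an Ulrich sheaf $\cE$ on $X$, and put $M=\Gamma_*(\cE)$ and $M'=\Gamma_*(\cE')$. Plane curves are aCM, so \eqref{eqn:restriction} is an isomorphism for both sheaves. Thus $M/qM \cong M'/qM'$ as graded $P$-modules. Choose bases of $M_0$ and $M'_0$ that correspond under this isomorphism. In these bases, the matrices of linear forms by which $x_3$ acts on $M$ and $M'$ are congruent modulo $q$. They are therefore equal, as $\deg q \geq 2$, and so $M \cong M'$ as $P$-modules. It follows that $M'$ is annihilated by both $p$ and $p+\lambda q$, hence by $q$. This is impossible, because $M'$ is a nonzero free $R$-module.
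\end{proof}

\end{document}
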